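\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[a4paper,top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Multiplicity and degree as bi-H\"older invariants]
{Multiplicity and degree as bi-H\"older invariants for complex surfaces and for hypersurfaces in $\C^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

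\begin{abstract}
Two complex surface germs of multiplicities at most $M$, of any codimension, have the same multiplicity if they are outer bi-$\alpha$-H\"older homeomorphic with $\alpha^4>M/(M+1)$. The conclusion fails for $\alpha^2=M/(M+1)$, and this is the exact threshold when the tangent cones are irreducible or the homeomorphism has an order at the origin. For hypersurfaces in $\C^4$ we prove invariance for all $\alpha$ close to $1$ in terms of $M$. Both theorems have versions at infinity for the degree. They rest on the H\"older invariance, in every dimension, of the components of the tangent cone and their relative multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much a homeomorphism may distort distances before it can change the multiplicity of a complex germ, or the degree of an affine set. All distances are Euclidean. The homeomorphisms are not assumed to be subanalytic or to extend to the ambient space.

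Fern\'andez de Bobadilla, Fernandes and Sampaio \cite{BFS} proved that outer bi-Lipschitz homeomorphisms preserve the multiplicity and the degree of curves and surfaces, and conjectured the same in all dimensions. The conjecture is false from dimension three on \cite{BFSV,FJS}. For hypersurfaces in $\C^4$, Sampaio \cite{S} recently proved that multiplicity is invariant under \emph{ambient} bi-Lipschitz homeomorphisms.

Less is known for H\"older maps. Curves were studied by Fernandes, Sampaio and Silva \cite{FSS} and by Bernard and Rangachev \cite[Corollary 4.9]{BR}. By a theorem of Sampaio, recalled in \cite[Section 4]{BR}, a germ which is bi-$\alpha$-H\"older homeomorphic to a ball for every $\alpha<1$ is smooth, and no exponent depending only on the dimension suffices. It is shown in \cite{HNNV} that the links of the tangent cones have the same homotopy groups when $\alpha$ is close to $1$, depending on the two germs. To our knowledge, H\"older invariance of multiplicities greater than one was not known for surfaces.

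Our results are as follows. Let $X$ and $Y$ be bi-$\alpha$-H\"older homeomorphic germs of multiplicities at most $M$.
\begin{itemize}
\item If $X$ and $Y$ are surfaces and $\alpha^4>M/(M+1)$, their multiplicities are equal. The condition $\alpha^2>M/(M+1)$ is enough if both tangent cones are irreducible, or if the homeomorphism has an order at the origin (Theorem \ref{surfaces}). In these two cases the bound is optimal for every $M\geq2$ (Example \ref{sharp}).
\item If $X$ and $Y$ are hypersurfaces in $\C^4$ and $\alpha$ is close to $1$ in terms of $M$, their multiplicities are equal (Theorem \ref{threefolds}). Thus the theorem of \cite{S} in $\C^4$ needs neither the ambient nor the Lipschitz hypothesis. The statement fails if one of the two threefolds is allowed to lie in $\C^5$.
\end{itemize}
At infinity the H\"older condition is replaced by a growth rate $R^\eps$ for the Lipschitz constants on the ball of radius $R$. The degree of surfaces is preserved if $\eps<1/(4M)$, and need not be if $\eps=1/(2M-1)$.

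For arbitrary surfaces and maps, the critical values of $1-\alpha$ and $\eps$ are therefore determined only up to a factor of about two. The exponent that we obtain in $\C^4$ is not explicit, and we do not treat hypersurfaces in $\C^n$ for $n\geq5$.

The bi-Lipschitz proofs start from a tangent map between the tangent cones, which a H\"older map need not have. We work instead with the matrix induced on the top homology of the cones. Intersections with very small complex discs show that this matrix and its inverse have entries of one sign, so it is a permutation matrix up to sign (Theorem \ref{cones}). For surfaces the torsion argument of \cite{BFS} then applies. In $\C^4$ we also recover, from the metric, the size of the defining equation and the Euler characteristics of the local Milnor fibres. The last step, through the Parusi\'nski--Pragacz formula, follows \cite{S}. Comparing the homology of nested sets at several scales is an idea also used in \cite{FMS}.

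Section \ref{prelim} contains definitions and auxiliary facts. The theorems are proved in Section \ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{Multiplicity, degree and tangent cones}

We treat two cases together. In the \emph{local case}, $X\subset\C^n$ is an analytic germ at $0$, $m(X)$ is its multiplicity and $\tau(z)=\|z\|$. In the \emph{case at infinity}, $X$ is algebraic, $m(X)$ is its degree and $\tau(z)=1/\|z\|$. ``Near the end'' means for small $\tau>0$. In both cases $X$ has pure dimension $d<n$, and $C(X)$ is its reduced tangent cone at the end. The link of a cone $C$ is denoted by $\Lk C$.

Let $C_1,\dots,C_r$ be the irreducible components of $C(X)$. Take a small complex disc $D$ of dimension $n-d$, transverse to $C_i$ at a smooth point of $C(X)$. The {\bf relative multiplicity} $k_i\geq1$ is the intersection number of $X$ with $tD$, for $tD$ near the end. We have (see \cite{Ch,BFS})
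\begin{equation}\label{sum}
m(X)=\sum_i k_i\deg C_i .
\end{equation}

For $s>0$ and variable points near the end, we write
$$z\sim_s z'\quad\text{if}\quad \|z-z'\|=O(\|z\|\tau(z)^s),$$
with a constant independent of the points. This relation is symmetric and transitive, up to a change of constants.

\begin{lemma}\label{close}
Let $m=m(X)$. Near the end, every point of $X$ is $\sim_{1/m}$ to a point of $C(X)$, and conversely.
\end{lemma}

\begin{proof}
Choose coordinates $(z,w)\in\C^d\times\C^{n-d}$ with $\|w\|\leq K\|z\|$ on $X$ near the end. The projection to $\C^d$ is a ramified cover of degree $m$, with fibres $w_1(z),\dots,w_m(z)$. For a linear form $\ell$ of norm one, put
$$P_\ell(z,w)=\prod_k\ell(w-w_k(z))=\sum_j a_j(z,\ell)\,\ell(w)^{m-j}.$$
The function $a_j$ is polynomial in $\ell$, holomorphic in $z$, and $O(\|z\|^j)$ at the end. So it differs by $O(\|z\|^j\tau(z))$ from its homogeneous part of degree $j$ in $z$. Let $P^0_\ell$ be obtained by keeping only these parts. Then $P^0_\ell=\prod_k\ell(w-w^0_k(z))$, where the $w_k^0(z)$ are limits of $w_k(tz)/t$. All the $P^0_\ell$ vanish on $C(X)$, so $C(X)$ consists exactly of the points $(z,w^0_k(z))$.

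For $\|w\|\leq K\|z\|$ we have $P_\ell-P^0_\ell=O(\|z\|^m\tau(z))$. Given $m$ vectors $u_k$, there is $\ell$ with $|\ell(u_k)|\geq c\|u_k\|$ for all $k$, where $c=c(m,n)>0$. Evaluating at $w=w_k(z)$ and at $w=w_k^0(z)$ gives the two assertions.
\end{proof}

\begin{lemma}\label{disc}
Let $C\subset\C^n$ be algebraic of pure dimension $d$. There is $c>0$ with the following property. For all $w\in\C^n$ and $R>0$, some complex affine $(n-d)$-plane contains a disc $D$ centred at $w$, with radius in $[R,2R]$, such that $\dist(\partial D,C)\geq cR$.
\end{lemma}

\begin{proof}
Suppose that $c=1/k$ fails for $(w_k,R_k)$. The sets $(C-w_k)/R_k$ have the same degree. By compactness of the Chow variety, a subsequence of their projective closures converges in the Hausdorff sense to an algebraic set of dimension $d$. A general linear $(n-d)$-plane meets its affine part in a finite set. A sphere in this plane, centred at $0$, with radius in $[1,2]$ and avoiding that set, gives a contradiction.
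\end{proof}

Every algebraic cone $C$ has a conical neighbourhood $U$ of $C\setminus\{0\}$ and a homogeneous semialgebraic strong deformation retraction $H_u$, $u\in[0,1]$, of $U$ onto $C\setminus\{0\}$, such that
\begin{equation}\label{retract}
\|H_u(z)\|=\|z\|,\qquad \dist(H_u(z),C)\leq\dist(z,C).
\end{equation}
Indeed, triangulate the unit sphere so that $\dist(\cdot,C)$ is affine on simplices \cite[Chapter 4]{Co}, and retract linearly. We put $\rho_C=H_1$. By uniform continuity, $H_u(z)-z=o(\|z\|)$ when $\dist(z,C)=o(\|z\|)$.

For a set $Z$ which is closed near the end, let $\mathcal H(Z)$ be the direct limit, as $t\to0$, of the Borel--Moore groups $H^{BM}_{2d}(Z\cap\{0<\tau<t\};\Z)$. It is functorial for continuous maps $F$ defined near the end with $\tau(F(z))\to0$ as $\tau(z)\to0$, and invariant under homotopies with this property. For a cone $C$ of pure dimension $d$, the group $\mathcal H(C)=H_{2d-1}(\Lk C;\Z)$ is freely generated by the irreducible components.

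\subsection{Outer bi-H\"older homeomorphisms}

\begin{definition}
A homeomorphism $\varphi\colon(X,0)\to(Y,0)$ is {\bf bi-$\alpha$-H\"older}, where $0<\alpha\leq1$, if $\varphi$ and its inverse satisfy
$$\|\varphi(x)-\varphi(x')\|\leq L\|x-x'\|^\alpha .$$
It {\bf has an order} if $\log\|\varphi(x)\|/\log\|x\|$ has a limit as $x\to0$.

A homeomorphism between complements of compact sets in $X$ and $Y$ has {\bf distortion $\eps$ at infinity}, where $\eps\geq0$, if it and its inverse satisfy
$$\|\varphi(x)-\varphi(x')\|\leq L(1+\|x\|+\|x'\|)^\eps\|x-x'\|.$$
\end{definition}

The maps of \cite{BFS} are those with $\alpha=1$ or $\eps=0$. From now on $M\geq\max\{m(X),m(Y)\}$ and $\delta=1/M$. We call $\varphi$ {\bf admissible with exponent $q>0$} if there are $p,p'\in[q,\delta]$ such that:
\begin{itemize}
\item $\varphi$ takes $\sim_\delta$ to $\sim_p$, and $\varphi^{-1}$ takes $\sim_p$ to $\sim_q$;
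\item $\varphi^{-1}$ takes $\sim_\delta$ to $\sim_{p'}$, and $\varphi$ takes $\sim_{p'}$ to $\sim_q$.
\end{itemize}

\begin{lemma}\label{admissible}
The map $\varphi$ is admissible in each of the following cases.
\begin{enumerate}
\item It is bi-$\alpha$-H\"older and $q=\alpha^4(1+\delta)-1>0$.
\item It is bi-$\alpha$-H\"older, has an order, and $\alpha^2(1+\delta)>1$.
\item It has distortion $\eps$ at infinity and $q=\delta-4\eps>0$.
\end{enumerate}
In {\rm(1)} and {\rm(3)} the exponent is the stated $q$.
\end{lemma}

\begin{proof}
(1) If $x\sim_sx'$, then $\|\varphi(x)-\varphi(x')\|=O(\|x\|^{\alpha(1+s)})=O(\|\varphi(x)\|^{\alpha^2(1+s)})$. Take $1+p=1+p'=\alpha^2(1+\delta)$.

(2) The order $\lambda$ lies in $[\alpha,1/\alpha]$. In the same computation, $\varphi$ multiplies $1+s$ by any factor less than $\alpha/\lambda$, and $\varphi^{-1}$ by any factor less than $\alpha\lambda$. Both numbers lie in $[\alpha^2,1]$, and their product is $\alpha^2$. Take $1+p$ just below $(1+\delta)\alpha/\lambda$, take $1+p'$ just below $(1+\delta)\alpha\lambda$, and take $q$ small.

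(3) Here $\|x\|=O(\|\varphi(x)\|^{1+\eps})$, and $(1-s+\eps)(1+\eps)\leq1-s+2\eps$ for $s\geq\eps$. So $\sim_s$ goes to $\sim_{s-2\eps}$ when $2\eps<s\leq1$. Take $p=p'=\delta-2\eps$.
\end{proof}

Homeomorphisms of complex analytic sets preserve irreducible components \cite[Lemma A.8]{GL}, and hence their fundamental classes up to sign. An irreducible algebraic set of dimension $d\geq2$ stays irreducible outside large balls, because its normalization is a connected normal Stein space and so has one end. Thus, for $d\geq2$, it is enough to prove $m(X)=m(Y)$ for irreducible $X$ and $Y$. In that case $\varphi_*[X]=\pm[Y]$ in $\mathcal H(Y)$.

\subsection{Links of cones}

\begin{lemma}\label{links}
Let $C$ and $C'$ be irreducible algebraic cones.
\begin{enumerate}
\item If $\dim C=2$, the torsion of $H^2(\Lk C;\Z)$ is cyclic of order $\deg C$.
\item If $\dim C=\dim C'=2$ and there is a map $h\colon\Lk C\to\Lk C'$ of degree $\pm1$, then $\deg C'$ divides $\deg C$.
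\item If $C\subsetneq\C^4$, the Betti numbers $b_i$ of $\Lk C$ determine $\chi(\bbP C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is proved in \cite[Section 3]{BFS}. The torsion is generated by the pullback $\omega_C$ of a generator of $H^2(\bbP C;\Z)$.

For (2), let $e=\deg C'$. The Euler class of $\Lk C'\to\bbP C'$ vanishes modulo $e$, so some $\theta\in H^1(\Lk C';\Z/e)$ has fibre integral $1$. Then $\theta\cup\omega_{C'}$ takes the value $\pm1$ on the fundamental class, and so does $h^*\theta\cup h^*\omega_{C'}$. By (1), $\deg C$ annihilates $h^*\omega_{C'}$. Hence $\deg C=0$ in $\Z/e$.

For (3), the Gysin sequence gives $\chi(\bbP C)=1$, $2-b_1$ and $3+b_2-b_4$ for $\dim C=1,2,3$ respectively. The last case uses $H^1(\bbP C;\Q)=0$, which holds by the Lefschetz theorem.
\end{proof}

\subsection{Milnor fibres}

This subsection is needed only for hypersurfaces in $\C^4$. Let $f$ be a reduced polynomial on $\C^n$, $n\geq2$. For $x\in V(f)$, let $\nu_f(x)$ be the Euler characteristic of the Milnor fibre at $x$. For $v\neq0$ and rational $a>0$, put
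$$A_f(v,\eta,t)=\Big\{z:\ \Big\|\frac{z-x}t-v\Big\|^2+\Big|\frac{f(z)}{t^a}\Big|^2<\eta^2\Big\}.$$

\begin{lemma}\label{sublevel}
For $0<\eta<\eta'$ small, and $t>0$ small in terms of them, the inclusion $A_f(v,\eta,t)\subset A_f(v,\eta',t)$ is a homotopy equivalence. Let $\beta_a(v)$ be the Euler characteristic of these sets. For large $b$, the function $\gamma_a=\beta_a-\beta_b$ is independent of $b$ and constructible on $\bbP^{n-1}$. It is a step function of $a$, and
$$\nu_f(x)=\int_0^\infty\Big(\int_{\bbP^{n-1}}\gamma_a\,d\chi\Big)\,da .$$
\end{lemma}

\begin{proof}
Take $x=0$, write $a=k/l$, and let
$$G=\{(u,s,w)\in\C^n\times\C^*\times\C:\ f(s^lu)=s^kw\}.$$
With $t=s^l$, the set $A_f(v,\eta,t)$ is the Milnor fibre of the function $s$ on $\overline G$ at $(v,0,0)$. It is empty if that point is not in $\overline G$. This gives the first assertion.

Thus $\beta_a(v)=\psi(1_G)(v,0,0)$, where $\psi$ is the specialization of constructible functions along $s$. It is additive and commutes with proper direct images \cite{V}. The part $G\cap\{w=0\}$ contributes a number independent of $a$. We compute the contribution of $G^\circ=G\cap\{w\neq0\}$.

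Let $\pi$ be an embedded resolution of $f$ which factors through the blow-up of $0$, and let $\kappa\colon\pi^{-1}(0)\to\bbP^{n-1}$ be the induced map. Let $E_i$ be the components of $\pi^{-1}V(f)$, and let $E_i^\circ$ be $E_i$ minus the others. Let $N_i$ and $m_i$ be the orders of $f$ and of the maximal ideal along $E_i$. Lift $G^\circ$ to $\{(y,u,s,w):\pi(y)=s^lu\}$, which is proper over the $(u,s,w)$-space. The contribution of $G^\circ$ is then the Euler integral of local contributions at the points $(y,v,0,0)$ with $\kappa(y)=[v]$.

Say $v_1\neq0$. Near such a point the ratios $u_j/u_1$ are functions of $y$. After absorbing units into $u_1$ and $w$, the lifted set is
$$y_1^{m_1}\cdots y_r^{m_r}=s^lu_1,\qquad y_1^{N_1}\cdots y_r^{N_r}=s^kw,\qquad sy_1\cdots y_r\neq0,$$
with $u_1$ near a nonzero value. If $r\geq2$, a circle subgroup of $(S^1)^r$ preserving the first monomial acts on $(y,w)$ without fixed points in this set, so the contribution is $0$. If $r=1$, then $|w|$ is comparable to $|s|^{l(N_1/m_1-a)}$. The local fibre consists of $m_1$ contractible pieces if $N_1>am_1$, and is empty otherwise. Hence
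\begin{equation}\label{gamma}
\gamma_a(v)=\sum_{N_i>am_i>0}m_i\,\chi(E_i^\circ\cap\kappa^{-1}[v]).
\end{equation}
The double integral equals $\sum_{m_i>0}N_i\chi(E_i^\circ)$, which is $\nu_f(0)$ by A'Campo's formula \cite{AC}.
\end{proof}

Now let $S=\bbP V(f)\subset\bbP^3$ be a reduced surface of degree $e$, and let $S'$ be a general surface of degree $e$. The Parusi\'nski--Pragacz formula \cite[Proposition 7]{PP} states that
$$\chi(S)+\int_{S\setminus S'}(\nu_f-1)\,d\chi=\chi(S')=e^3-4e^2+6e .$$
On an irreducible curve $\Gamma\subset\operatorname{Sing}S$, the generic value of $\nu_f$ is $1-\mu_\Gamma$, where $\mu_\Gamma$ is the transversal Milnor number. Therefore
\begin{equation}\label{PP}
\int_S\nu_f\,d\chi=e(e^2-4e+6-\mu),\qquad \mu:=\sum_\Gamma\mu_\Gamma\deg\Gamma\leq(e-1)^2 .
\end{equation}
The inequality follows from B\'ezout's theorem, since $\mu$ is the total Milnor number of a general plane section.

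\section{Main results}\label{main}

\begin{theorem}\label{cones}
Let $X$ and $Y$ be irreducible of dimension $d\geq2$, and let $\varphi$ be an admissible homeomorphism with exponent $q$, local or at infinity. Then $C=C(X)$ and $C'=C(Y)$ have the same number of irreducible components. These can be numbered so that, for every $i$:
\begin{enumerate}
\item $C_i$ and $C'_i$ have the same relative multiplicity;
\item if $x\in X$ is $\sim_\delta$ to a point of $C_i$, then $\varphi(x)$ is $\sim_q$ to a point of $C'_i$, and likewise for $\varphi^{-1}$;
\item there are maps of degree $\pm1$ in both directions between $\Lk C_i$ and $\Lk C'_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may take $X$ and $Y$ in the same $\C^n$, and we work near the end. Extend $\varphi$ from a closed representative to a continuous map $\Phi$ such that $\Phi(z)$ is a convex combination of points $\varphi(x)$ with $\|x-z\|\leq3\dist(z,X)$. A partition of unity subordinate to the balls $B(a,\dist(a,X)/2)$, $a\notin X$, gives such a map. If $\varphi$ takes $\sim_s$ to $\sim_{s'}$ and $z\sim_sx\in X$, then $\Phi(z)\sim_{s'}\varphi(x)$. Extend $\varphi^{-1}$ to $\Psi$ in the same way. By Lemma \ref{close}, for $v\in C$,
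\begin{equation}\label{return}
\Phi(v)\text{ is }\sim_p\text{ to a point of }C',\qquad \Psi\Phi(v)\sim_qv .
\end{equation}
Put $h=\rho_{C'}\Phi|_C$ and $h'=\rho_C\Psi|_{C'}$. Define an integer matrix $A=(a_{ij})$ by $h_*[C_i]=\sum_ja_{ij}[C'_j]$, and define $B$ from $h'$ in the same way. Let $k$ and $l$ be the row vectors of relative multiplicities of $X$ and $Y$. Write $\varphi_*[X]=\sigma[Y]$, with $\sigma=\pm1$. Let $H_u$ and $H'_u$ be the deformations \eqref{retract} for $C$ and $C'$.

\smallskip
\noindent{\bf Claim 1.} $kA=\sigma l$ and $lB=\sigma k$.

On $X$ the map $\rho_C$ moves points by $o(\|x\|)$. Intersecting with the discs which define the $k_i$ gives $(\rho_C)_*[X]=\sum k_i[C_i]$, and similarly for $Y$. By \eqref{retract} and Lemma \ref{close}, each $H_u(x)$ is $\sim_\delta$ to a point of $X$. So $\rho_{C'}\Phi H_u$ is defined on $X$, and it is a homotopy from $\rho_{C'}\varphi$ to $h\rho_C$. This gives the first equality, and the second is symmetric.

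\smallskip
\noindent{\bf Claim 2.} $A$ and $B$ are inverse matrices.

By \eqref{retract} and \eqref{return}, the points $H'_u\Phi(v)$, $v\in C$, lie in a set
$$\mathcal N=\{z:\dist(z,C')\leq K\|z\|\tau(z)^p\}.$$
Each point of $\mathcal N$ is $\sim_p$ to a point of $Y$, so its image under $\Psi$ is $\sim_q$ to a point of $C$. Hence $\rho_C\Psi H'_u\Phi$ is a homotopy from $\rho_C\Psi\Phi$ to $h'h$. By \eqref{return}, $\rho_C\Psi\Phi$ is homotopic to the identity. Thus $AB=I$, and by symmetry $BA=I$.

\smallskip
For $w\in C'$, apply Lemma \ref{disc} with $R=K'\|w\|\tau(w)^p$ and $K'$ large. We get a complex disc $D_w$ centred at $w$, all of whose points are $\sim_pw$, and with $\partial D_w\cap\mathcal N=\emptyset$. The homotopy $H'_u\Phi$ stays in $\mathcal N$. So, for $w$ near the end, the intersection numbers satisfy
\begin{equation}\label{intersection}
\Phi_*[C_i]\cdot D_w=\sum_ja_{ij}n_j(w),\qquad n_j(w):=[C'_j]\cdot D_w .
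\end{equation}
The set $C'\cap D_w$ is compact and analytic, hence finite. By positivity of complex intersections, $n_j(w)\geq0$, and $n_j(w)>0$ if $w\in C'_j$. Moreover, applying $\Psi$ and using \eqref{return}, we get
\begin{equation}\label{location}
v\in C,\quad \Phi(v)\in D_w,\quad x\in X,\quad\varphi(x)\sim_\delta w\quad\Longrightarrow\quad v\sim_qx .
\end{equation}

\noindent{\bf Claim 3.} $\sigma A$ is a permutation matrix.

Fix $i$ and a real ray in $C_i$ which lies in no other component. Take $x\in X$ near the end and $\sim_\delta$ to a point of this ray, and take $w\in C'$ with $w\sim_\delta\varphi(x)$. By \eqref{location}, $\Phi(C_{i'})$ misses $D_w$ for $i'\neq i$. So the column vector $\mathbf n=(n_j(w))$ satisfies $A\mathbf n=ce_i$ for some integer $c$. By Claim 1, $\sigma ck_i=l\mathbf n>0$. Hence the $i$-th column of $\sigma B=\sigma A^{-1}$ is $\mathbf n/(\sigma c)$, which is nonnegative.

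Thus $\sigma B$ is nonnegative, and by symmetry so is $\sigma A$. Mutually inverse nonnegative integer matrices are permutation matrices, which proves the claim.

\smallskip
Renumber so that $A=\sigma I$. Then (1) follows from Claim 1. For $w\in C'_i$, \eqref{intersection} gives $\Phi_*[C_i]\cdot D_w\neq0$, so $\Phi(v)\in D_w$ for some $v\in C_i$. By \eqref{location}, this proves (2) for $\varphi^{-1}$. The case of $\varphi$ is symmetric.

By (2), the map $\rho_{C'_i}\Phi\colon C_i\to C'_i$ is defined near the end. It differs from $h|_{C_i}$ by $o(\|\Phi\|)$. Intersecting with the discs which define $l_i$ shows that its degree is $a_{ii}=\sigma$. The same holds for $\rho_{C_i}\Psi$, and (3) follows.
\end{proof}

\subsection{Multiplicity and degree of surfaces}

\begin{theorem}\label{surfaces}
Let $X$ and $Y$ have pure dimension two and any codimension, with $m(X),m(Y)\leq M$. Then $m(X)=m(Y)$ in each of the following cases.
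\begin{enumerate}
\item There is a bi-$\alpha$-H\"older homeomorphism $(X,0)\to(Y,0)$ with $\alpha^4>\frac M{M+1}$.
\item There is a bi-$\alpha$-H\"older homeomorphism $(X,0)\to(Y,0)$ with $\alpha^2>\frac M{M+1}$, and either it has an order or both tangent cones are irreducible.
\item $X$ and $Y$ are algebraic, $m$ is the degree, and there is a homeomorphism with distortion $\eps<\frac1{4M}$ at infinity.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $X$ and $Y$ are irreducible. By Lemma \ref{admissible}, the homeomorphism is admissible, except possibly in the second alternative of (2). Theorem \ref{cones} and Lemma \ref{links}(2) give $k_i=l_i$ and $\deg C_i=\deg C'_i$. We conclude by \eqref{sum}.

In the remaining case, $\varphi$ and $\varphi^{-1}$ take $\sim_\delta$ to $\sim_p$, with $p=\alpha^2(1+\delta)-1>0$. Nothing more was used to define $h$ and $h'$ or to prove Claim 1. Now $A$ and $B$ are integers with $kA=\sigma l$ and $lB=\sigma k$. So $k=l$, and $h,h'$ have degree $\pm1$. Lemma \ref{links}(2) and \eqref{sum} apply again.
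\end{proof}

The next example uses radial maps of monomial curves; compare \cite[Section 4]{BR}.

\begin{example}\label{sharp}
Let $M\geq2$, $\alpha=\sqrt{M/(M+1)}$ and $\gamma=\sqrt{M(M+1)}$. Send $x=(s^M,s^{M+1})$ to $u=s|s|^{\gamma-1}\in\C$. For $|s'|\leq|s|=r\leq1$ and $\theta=|s-s'|/r\leq2$, we have
$$|u-u'|\asymp r^\gamma\theta,\qquad r^{M+1}\theta\lesssim\|x-x'\|\lesssim r^M\theta .$$
The lower bound comes from $s^M(s-s')=(s^{M+1}-s'^{M+1})-s'(s^M-s'^M)$. Since $\alpha(M+1)=\gamma$ and $\alpha\gamma=M$, the map is bi-$\alpha$-H\"older. Take its product with $\zeta\mapsto\zeta|\zeta|^{1/\alpha-1}$. This is a bi-$\alpha$-H\"older map from a surface of multiplicity $M$ onto $(\C^2,0)$. It has order $1/\alpha$, and both tangent cones are planes. So the bound in Theorem \ref{surfaces}(2) is optimal.

At infinity, send $x=(s,s^{M-1},s^M)$ to $u=s\max\{1,|s|\}^{M-3/2}$. With $r=\max\{1,|s|,|s'|\}$, we get in the same way
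$$|u-u'|\asymp r^{M-3/2}|s-s'|,\qquad r^{M-2}|s-s'|\lesssim\|x-x'\|\lesssim r^{M-1}|s-s'| .$$
The product with the identity of $\C$ maps a surface of degree $M$ onto $\C^2$, with distortion $1/(2M-1)$.
\end{example}

\subsection{Multiplicity and degree of hypersurfaces in $\C^4$}

\begin{theorem}\label{threefolds}
For every $M$ there is $\eps>0$ with the following properties.
\begin{enumerate}
\item Two hypersurface germs in $\C^4$ of multiplicities at most $M$ which are bi-$(1-\eps)$-H\"older homeomorphic have the same multiplicity.
\item Two algebraic hypersurfaces in $\C^4$ of degrees at most $M$ which are homeomorphic with distortion $\eps$ at infinity have the same degree.
\end{enumerate}
\end{theorem}

We reduce this to a statement about cones. An {\bf $(N,T)$-equivalence} between cones $C,C'\subset\C^4$ is a pair of continuous maps $\Phi,\Psi\colon\C^4\to\C^4$ such that
$$\|\Phi(0)\|\leq T^N,\qquad\|\Phi(z)-\Phi(z')\|\leq T^{-1/N}\|z-z'\|+T^N\quad\text{for all }z,z',$$
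$$\dist(\Phi(z),C')\leq T^N,\qquad\|\Psi\Phi(z)-z\|\leq T^N\quad\text{for }z\in C,\ \|z\|\leq1/T,$$
and such that the same holds with $(\Phi,C)$ and $(\Psi,C')$ exchanged.

\begin{proposition}\label{approx}
For every $M$ there is $N$ with the following property. If two irreducible homogeneous hypersurfaces in $\C^4$ of degrees at most $M$ are $(N,T)$-equivalent for arbitrarily small $T>0$, then their degrees are equal.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{threefolds}]
Assume that $X$ and $Y$ are irreducible. For small $\eps$, Theorem \ref{cones} applies, with an exponent $q$ which tends to $\delta$ as $\eps\to0$. By \eqref{sum}, it remains to show that $\deg C_i=\deg C'_i$.

Fix $\eps$ small in terms of $M$, let $t\to0$, and put $T=t^{\sqrt\eps}$. Let $\lambda=t$ in the local case and $\lambda=1/t$ at infinity, and put $\varphi_t(z)=\varphi(\lambda z)/\lambda$. Extend $\varphi$ to $\C^4$ by McShane's theorem. In the local case extend it as a H\"older map. At infinity extend its restriction to the ball of radius $t^{-2}$, as a Lipschitz map. Rescaling gives a map $\Phi$ with
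$$\|\Phi(z)-\Phi(z')\|=O\big(t^{-2\eps}(\|z-z'\|+t)\big),\qquad\|\Phi(0)\|=O(t^{1-2\eps}).$$
Define $\Psi$ from $\varphi^{-1}$ in the same way.

Let $z\in C_i$ with $\|z\|\leq1/T$. By Lemma \ref{close} and Theorem \ref{cones}(2), there is $x\in X/\lambda$ such that $\|x-z\|$ and $\dist(\varphi_t(x),C'_i)$ are $O(t^c)$, where $c\to\delta$ as $\eps\to0$. We have $\Phi(x)=\varphi_t(x)$ and $\Psi\Phi(x)=x$. Hence the inequalities defining an equivalence hold with multiplicative constant $t^{-3\eps}=T^{-3\sqrt\eps}$ and errors $t^{\delta/2}=T^{\delta/(2\sqrt\eps)}$. For small $\eps$, Proposition \ref{approx} applies.
\end{proof}

The rest of the section proves Proposition \ref{approx}. Suppose that it fails. For every $N$ choose a counterexample $V(f_N),V(g_N)$. Fix a nonprincipal ultrafilter on the set of indices $N$, and let ${}^*\R\subset{}^*\C$ be the ultrapowers of $\R\subset\C$. The sequences define irreducible homogeneous polynomials $f,g$ over ${}^*\C$, of degrees $e\neq e'$. Put $C=V(f)$ and $C'=V(g)$.

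Sets and maps given by sequences are called \emph{internal}. Topological statements about them mean the corresponding statements for almost all $N$. By Hardt's theorem \cite{BCR}, semialgebraic pairs of bounded complexity have finitely many topological types, and each type is a semialgebraic condition over $\Q$ on the coefficients. So statements about their homology transfer between real closed fields.

The real and imaginary parts of the coefficients of $f$ and $g$ generate a countable field. List its positive elements as sequences $(a_N^{(j)})_N$ of positive numbers. Choose $(N,T_N)$-equivalences with $T_N<1/N$ and $T_N^{1/N}\leq a^{(j)}_N$ for $j\leq N$. They define $T\in{}^*\R$ and internal maps $\Phi,\Psi$.

For $z\in{}^*\C$, let $\val z\in[-\infty,\infty]$ be the standard part of $\log|z|/\log T$. Call $z$ \emph{bounded}, \emph{small} or \emph{negligible} if $\val z\geq0$, $\val z>0$ or $\val z=\infty$ respectively. The bounded elements of ${}^*\R$ form a convex valuation ring which contains our countable field. Enlarge that field to a maximal subfield $\mathbf R$ of the ring. Such a field is real closed and maps isomorphically onto the residue field. Elements of $\mathbf R$ and of $\mathbf C=\mathbf R[i]$ will be called \emph{constants}. Every bounded $z$ differs by a small element from a unique constant $\bar z$, its \emph{reduction}.

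With this terminology, $f$ and $g$ have constant coefficients. The maps $\Phi,\Psi$ satisfy the inequalities of an equivalence with a constant $L$ in place of $T^{-1/N}$, and with one negligible number in place of $T^N$.

A {\bf good pair} consists of internal continuous maps $F,G$ of ${}^*\C^4$ which are $L$-Lipschitz up to a small additive error, with $F(0)$ and $G(0)$ small. It induces $L$-Lipschitz maps $\bar F,\bar G$ of $\mathbf C^4$ fixing $0$. We say that algebraic cones $W,W'\subsetneq\mathbf C^4$ {\bf correspond} if $\bar F$ and $\bar G$ restrict to inverse bijections between them. These bijections are homeomorphisms for the order topology. We use the same letters for the cones over ${}^*\C$.

\begin{lemma}\label{correspond}
Suppose that $W$ and $W'$ correspond.
\begin{enumerate}
\item Their links are homotopy equivalent.
\item Their irreducible components of top dimension correspond in pairs.
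\item If $\beta$ and $\beta'$ are constructible functions on $\bbP W$ and $\bbP W'$ with $\beta=\beta'\circ\bar F$ on $W\setminus\{0\}$, then $\int\beta\,d\chi=\int\beta'\,d\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the retractions $\rho_W,\rho_{W'}$ to be defined over $\mathbf R$. On the internal link put $h(u)=\rho_{W'}(F(u)/\|F(u)\|)$, and define $h'$ from $G$ in the same way. The segment from $F(u)$ to $h(u)$ reduces into $W'\setminus\{0\}$. Applying $G$ to it, normalizing and retracting, we get a homotopy from $h'h$ to a map which moves points by small amounts. So $h'h$ is homotopic to the identity, and likewise $hh'$. In particular $W$ and $W'$ have the same dimension $d$.

(2) Let $W_1$ be a component of dimension $d\geq1$. Write $h_*[\Lk W_1]=\sum a_j[\Lk W'_j]$, and fix $j$ with $a_j\neq0$. We show that every constant point $w\in W'_j$ lies in $\bar F(W_1)$.

Take a constant $R>2L\|w\|$. Compose $F$ with a semialgebraic neighbourhood retraction onto $W'$ defined over $\mathbf R$. This gives a map $F_1\colon W_1\cap\overline B(0,R)\to W'$ at small distance from $F$. It sends the boundary into $\{\|z\|>\|w\|\}$, where the boundary represents $\sum a_j[\Lk W'_j]$. Under the isomorphism $H_{2d-1}(W'\setminus\{w\})\cong H_{2d}(W',W'\setminus\{w\})$, this class is the germ at $w$ of the cycle $\sum a_j[W'_j]$, which is nonzero. So $F_1$ takes the value $w$, and $w\in\bar F(W_1)$.

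By symmetry, $\bar G(W'_j)$ contains a component of dimension $d$. Since $\bar G(W'_j)\subset W_1$, equality holds.

(3) The closure of a constructible set in the order topology is its Zariski closure. So the closures of the supports of $\beta$ and $\beta'$ are corresponding cones. By (2), they have corresponding irreducible components $W_1,W'_1$. The generic values of $\beta$ and $\beta'$ on these components agree, because dense open sets intersect. Also $\chi(\bbP W_1)=\chi(\bbP W'_1)$, by (1) and Lemma \ref{links}(3). Subtract the generic value times the characteristic functions of $W_1$ and $W'_1$, and use Noetherian induction.
\end{proof}

For a polynomial $P$, let $P_{x,j}$ be the part of degree $j$ of $z\mapsto P(x+z)$. Put
$$S_P(x,r)=\max_j\|P_{x,j}\|r^j,$$
where the norm is the supremum on the unit ball. Up to a factor $\deg P+1$, this is the supremum of $|P|$ on $B(x,r)$. Let $P^{x,r}$ be the reduction of $z\mapsto P(x+rz)/S_P(x,r)$. Restricting to lines, one sees that $V(P^{x,r})$ is the set of reductions of the bounded points of $(V(P)-x)/r$.

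\begin{lemma}\label{size}
Let $x\in C$ be bounded with $\bar x\neq0$, and let $x'\in C'$ be at negligible distance from $\Phi(x)$. Let $r>0$ be small but not negligible.
\begin{enumerate}
\item If $f^{x,r}$ and $g^{x',r}$ are homogeneous, they have the same degree.
\item $\val S_f(x,r)=\val S_g(x',r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The maps $F(z)=(\Phi(x+rz)-x')/r$ and $G(z)=(\Psi(x'+rz)-x)/r$ form a good pair, with negligible errors. The cones $W=V(f^{x,r})$ and $W'=V(g^{x',r})$ correspond. Let $W_1,W'_1$ be corresponding components, and let $a,b$ be their exponents in the two polynomials. We show that $\deg W_1=\deg W'_1$ and $a=b$.

Since $f$ is homogeneous,
$$f(x+r(z+\zeta x))=(1+r\zeta)^ef\big(x+rz/(1+r\zeta)\big).$$
So $f^{x,r}$ is invariant under translation by $\mathbf C\bar x$. Hence $W_1$ is the product of a line with an irreducible cone of dimension two, and its link is a double suspension. By Lemma \ref{links}(1), the torsion of $H^4(\Lk W_1;\Z)$ has order $\deg W_1$. The same holds for $W'_1$, so the degrees agree by Lemma \ref{correspond}(1).

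Choose constant coordinates in which $f$ and $f^{x,r}$ are monic in $z_4$ up to scalars, and let $\Delta\neq0$ be the discriminant of $f$ in $z_4$. Consider a point $w\in W_1$ at which $W$ is smooth and transverse to the $z_4$-direction, and at which $\Delta^{x,r}\neq0$. By Rouch\'e's theorem, in a suitable polydisc $Q$ of constant size about $w$, the set $(C-x)/r$ consists of $a$ disjoint holomorphic graphs of bounded slope. On $Q$, the modulus $|\Delta(x+rz)|$ is at least a positive constant times $r^{\deg\Delta}$. All roots of $f$ in $z_4$ are bounded there. So the distances between the graphs are not negligible.

Such points $w$ form a dense open subset of $W_1$. We can therefore choose $w$ so that $\bar F(w)$ has the analogous property for $g$, with a polydisc $Q'$ and $b$ graphs. Shrink $Q'$ so that $G(Q')$ lies in the concentric half of $Q$. On each of the $a$ graphs take a point with reduction $w$. Its image under $F$ is at negligible distance from one of the $b$ graphs.

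Suppose that two of the images are near the same graph. Join the nearby points by a path in that graph, and apply $G$. The resulting path stays at negligible distance from $(C-x)/r$ and passes from one graph to another, which is impossible. Thus $a\leq b$, and by symmetry $a=b$.

(2) For real $s\geq0$ we have $\val S_f(x,T^s)=\min_j(\val\|f_{x,j}\|+js)$. This function is continuous, piecewise linear and zero at $s=0$. Away from its finitely many corners, $f^{x,T^s}$ is homogeneous, of degree equal to the slope. The same holds for $g$ at $x'$. By (1) the slopes agree, so the two functions agree. Take $s=\val r$.
\end{proof}

\begin{lemma}\label{milnor}
Let $y\neq0$ be a constant point of $C$, and let $y'=\bar\Phi(y)$. Then $C$ and $C'$ have the same multiplicity at $y$ and $y'$, and $\nu_f(y)=\nu_g(y')$.
\end{lemma}

\begin{proof}
Choose $t=T^s$, with $s>0$ real, such that $\|\Phi(y)-y'\|$ and $\|\Psi(y')-y\|$ are at most $t^2$. Rescaling by $t$ at $y$ and $y'$ gives a good pair $F,G$. Up to scalars, $f^{y,t}$ and $g^{y',t}$ are the initial forms at $y$ and $y'$, and moving $y'$ by $2t^2$ does not change the second one. So the tangent cones $W,W'$ at $y,y'$ correspond. By Lemma \ref{size}(1), the multiplicities have a common value $m$.

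Fix a rational $a>0$. We claim that there is a constant $K$ such that, for $\|z-y\|\leq\sqrt t$ and for $z'$ on the segment from $z$ to $\Psi\Phi(z)$,
\begin{equation}\label{estimate}
|g(\Phi(z))|+|f(z')|\leq K\big(|f(z)|+t^{a+1}\big).
\end{equation}
Let $x\in C$ be a point nearest to $z$, let $r=\|z-x\|$, and choose $x'$ as in Lemma \ref{size}. The distances from $\Phi(z)$ to $x'$ and from $z'$ to $x$ are at most a constant times $\max\{r,t^{a+1}\}$. This gives \eqref{estimate} when $r\leq t^{a+1}$.

Otherwise, the left side is at most a constant times $S_g(x',r)+S_f(x,r)$. By Lemma \ref{size}(2), it is at most a constant times $S_f(x,r)$. On every complex line through $z$, the roots of $f$ are at distance at least $r$ from $z$. Hence
$$S_f(x,r)\leq\sup_{B(z,2r)}|f|\leq3^M|f(z)|.$$
So \eqref{estimate} holds for each $z,z'$ with some constant. An internal set of bounded numbers has a bounded supremum, so one constant serves for all $z,z'$. The symmetric estimate holds as well.

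Let $v\neq0$ be a constant point of $W$, and let $v'=\bar F(v)$. Write $A(\eta)=A_f(v,\eta,t)$ and $A'(\eta)=A_g(v',\eta,t)$, with base points $y$ and $y'$. For a larger constant $K$ and all constants $\eta>0$, the estimates give maps
$$A(\eta)\xrightarrow{\Phi}A'(K\eta)\xrightarrow{\Psi}A(K^2\eta)\xrightarrow{\Phi}A'(K^3\eta).$$
The composite of two consecutive maps is homotopic to the inclusion, along segments.

Transfer Lemma \ref{sublevel} to $\mathbf R$. The thresholds for $\eta$ and $t$ are then positive constants, and our $t$ is less than every positive constant. So, for a suitable constant $\eta$, both inclusions induce isomorphisms on homology. The middle map does too, and therefore $\beta_a(v)=\beta'_a(v')$.

This holds for every rational $a>0$, so $\gamma_a=\gamma'_a\circ\bar F$ on $W\setminus\{0\}$. Off $W$ and $W'$, these functions equal $1$ if $a<m$ and $0$ otherwise. Apply Lemma \ref{correspond}(3) after subtracting this common value. We find that $\gamma_a$ and $\gamma'_a$ have the same Euler integral over $\bbP^3$.

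Finally, polynomials of degree at most $M$ admit simultaneous resolutions over the parts of a finite constructible partition of their parameter space. By \eqref{gamma}, the jumps in $a$ lie in a finite set depending only on $M$. So the formula of Lemma \ref{sublevel} is a fixed finite sum, and it remains valid over $\mathbf C$. It gives $\nu_f(y)=\nu_g(y')$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{approx}]
The cones $C$ and $C'$ correspond under the good pair $\Phi,\Psi$. By Lemmas \ref{milnor} and \ref{correspond}(3), the Euler integrals of $\nu_f$ over $\bbP C$ and of $\nu_g$ over $\bbP C'$ are equal.

By Lemma \ref{milnor}, the singular loci correspond away from $0$. Lemmas \ref{correspond} and \ref{links}(1) match the singular curves of $\bbP C$ with those of $\bbP C'$, preserving degrees. The generic values of $\nu_f$ and $\nu_g$ on matched curves agree. So the number $\mu$ in \eqref{PP} is the same for both surfaces, and
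$$e(e^2-4e+6-\mu)=e'(e'^2-4e'+6-\mu).$$
Say $e<e'$. Then
$$\mu=e^2+ee'+e'^2-4(e+e')+6\geq3e^2-5e+3>(e-1)^2,$$
which contradicts \eqref{PP}.
\end{proof}

\begin{remark}
Both sets in Theorem \ref{threefolds} must lie in $\C^4$, even for $\eps=0$. Consider the cones over a smooth quartic in $\bbP^3$ and over a smooth intersection of a quadric and a cubic in $\bbP^4$. Both bases are K3 surfaces, so both links are simply connected spin $5$-manifolds with $H_2=\Z^{21}$. They are diffeomorphic by Smale's classification \cite{Sm}. As in \cite{BFSV}, the cones are then outer bi-Lipschitz homeomorphic, and their degrees are $4$ and $6$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975), 233--248.

\bibitem{BR} F. Bernard and A. Rangachev, \emph{H\"older continuity of meromorphic functions and equisingularity}, arXiv:2611.27974.

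\bibitem{BFSV} L. Birbrair, A. Fernandes, J. E. Sampaio and M. Verbitsky, \emph{Multiplicity of singularities is not a bi-Lipschitz invariant}, Math. Ann. 377 (2020), 115--121.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{Ch} E. M. Chirka, \emph{Complex analytic sets}, Kluwer, 1989.

\bibitem{Co} M. Coste, \emph{An introduction to o-minimal geometry}, Pisa, 2000.

\bibitem{FJS} A. Fernandes, Z. Jelonek and J. E. Sampaio, \emph{Bi-Lipschitz equivalent cones with different degrees}, arXiv:2309.07078.

\bibitem{FMS} A. Fernandes, D. L. Medeiros and J. E. Sampaio, \emph{The weights of Brieskorn--Pham singularities are abstract bi-Lipschitz invariants}, arXiv:2612.17798.

\bibitem{FSS} A. Fernandes, J. E. Sampaio and J. P. Silva, \emph{H\"older equivalence of complex analytic curve singularities}, Bull. Lond. Math. Soc. 50 (2018), 874--886.

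\bibitem{BFS} J. Fern\'andez de Bobadilla, A. Fernandes and J. E. Sampaio, \emph{Multiplicity and degree as bi-Lipschitz invariants for complex sets}, J. Topol. 11 (2018), 958--966; arXiv:1706.06614.

\bibitem{GL} Y.-N. Gau and J. Lipman, \emph{Differential invariance of multiplicity on analytic varieties}, Invent. Math. 73 (1983), 165--188.

\bibitem{HNNV} A. V. Q. Huynh, M. B. Nguyen, N. X. V. Nguyen and M. Q. Vu, \emph{Bi-H\"older invariants in o-minimal structures}, preprint, 2025.

\bibitem{PP} A. Parusi\'nski and P. Pragacz, \emph{A formula for the Euler characteristic of singular hypersurfaces}, J. Algebraic Geom. 4 (1995), 337--351.

\bibitem{S} J. E. Sampaio, \emph{The metric Zariski multiplicity conjecture in dimension 4}, arXiv:2610.41954.

\bibitem{Sm} S. Smale, \emph{On the structure of 5-manifolds}, Ann. of Math. 75 (1962), 38--46.

\bibitem{V} J.-L. Verdier, \emph{Sp\'ecialisation des classes de Chern}, Ast\'erisque 82--83 (1981), 149--159.

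\end{thebibliography}

\end{document}
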